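\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\mev}{\;\text{MeV}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Exact crossover threshold of the modified NJL model at finite temperature and its consequences for protoquark stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies of the modified Nambu--Jona-Lasinio (NJL) model show, at selected temperatures and lepton fractions, that a large exchange weight $\alpha$ turns the chiral transition into a crossover. We solve this problem analytically for two flavors. We prove that cold, isospin-symmetric matter is the last to become stable as $\alpha$ grows, and we give the threshold $\alpha_*$ in terms of elementary functions. Above $\alpha_*$ the gap equation has a unique solution and the free energy is strictly convex at every temperature and every composition. Below $\alpha_*$ a first-order transition exists. The proof holds for $m\le\Lambda/100$ and $G_S\Lambda^2\le2.2$, and extends to $G_S\Lambda^2\le2.45$ for $T\le\Lambda/12$. For the parameters used in recent protoquark-star calculations, $0.443<\alpha_*<0.447$. We also obtain the exact $\alpha$ dependence of the minimum vacuum pressure for two and three flavors. For two flavors we bound this pressure and the stiffness from below, uniformly in temperature and lepton fraction, and show that with these parameters crossover matter is never absolutely stable.
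\end{abstract}

\maketitle

\section{Introduction}

A compact star is born hot and rich in leptons~\cite{Prakash}. If quark matter is the ground state of baryonic matter~\cite{Bodmer,Witten,Holdom}, the newborn object may be a protoquark star. Its matter passes through a continuous range of temperatures and compositions as it cools. Whether a first-order transition occurs anywhere in this range matters both for the equation of state (EOS) and for the stellar structure.

The Nambu--Jona-Lasinio (NJL) model~\cite{Klevansky,Hatsuda,BuballaRep} is a standard setting for this question, and it continues to be applied to hot stellar matter~\cite{Sabatucci,Chu}. Its modified version~\cite{Wang} mixes the interaction and its Fierz transform with weights $1-\alpha$ and $\alpha$, which generates a vector repulsion. Yuan, Yasutake and Xu~\cite{YYX} extended this version to hot matter with trapped neutrinos. For several choices of $\alpha$, temperature $T$ and lepton fraction $Y_l$, they found that increasing $\alpha$ replaces the first-order transition by a crossover and stiffens the EOS. They also found lower limits on the vacuum pressure $B$.

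The weakening of the transition by a vector coupling $G_V$ has long been known~\cite{Buballa96,Kitazawa}. Fukushima~\cite{Fukushima} estimated the critical coupling analytically, using an approximate potential at $T=0$ in the chiral limit. Critical values of $\alpha$ have been read from numerical susceptibilities and phase diagrams~\cite{Wang,Zuo}, and isospin asymmetry has been seen to lower the critical endpoint~\cite{Ueda,Costa}. These results suggest that it is enough to test cold symmetric matter, but to our knowledge this has not been proved. It is also not automatic. When diquark pairing is included, a first-order line can survive at intermediate temperatures after it has disappeared at $T=0$~\cite{ZFK,ZK}.

Here we prove this reduction for the two-flavor model and thereby find its sharp threshold. The method is to compare each hot, asymmetric state with the cold symmetric state that has the same constituent mass. All statements concern homogeneous mean-field matter without pairing or pion condensation, as in Ref.~\cite{YYX}. For three flavors we obtain the exact $\alpha$ dependence of the EOS, but not the threshold. The numbers we derive are evaluations of closed formulas.

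Section~\ref{sec:model} defines the model and Sec.~\ref{sec:beta} the stellar conditions. The threshold theorem is stated and proved in Sec.~\ref{sec:main}, and applied to stars in Sec.~\ref{sec:star}. Section~\ref{sec:sum} gives a summary. Two appendices contain the zero-temperature estimates.

\section{The modified NJL model}\label{sec:model}

\subsection{Two-flavor free energy}

Let $\sigma_i$ and $\rho_i$ be the condensate and the net density of flavor $i$. The mean-field equations of Ref.~\cite{YYX} are
\begin{equation}
M=m-2G_S(\sigma_u+\sigma_d),\qquad
\tilde\mu_i=\mu_i-2G_V(\rho_u+\rho_d),\qquad
\frac{G_V}{G_S}=\frac{2\alpha}{12-11\alpha}.
\label{eq:mf}
\end{equation}
The coupling $G_S$, called $G'$ there, is fitted in vacuum and is held fixed when $\alpha$ varies. At given densities, Eqs.~(\ref{eq:mf}) follow from\footnote{The two-flavor potential printed in Ref.~\cite{YYX} contains $\sigma_u^2+\sigma_d^2$ and $\rho_u^2+\rho_d^2$. We take the gap equations of that paper as the definition of the model. They require the squares of the flavor sums.}
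\begin{align}
\F(M,\rho_u,\rho_d,T)&=\frac{(M-m)^2}{4G_S}+\sum_{i=u,d}\left[\Omega_i+\tilde\mu_i\rho_i\right]+G_V(\rho_u+\rho_d)^2+\text{const},\label{eq:F}\\
\Omega_i&=-\frac{3}{\pi^2}\int_0^\Lambda dp\,p^2\left[E+T\ln\left(1+e^{-(E-\tilde\mu_i)/T}\right)+T\ln\left(1+e^{-(E+\tilde\mu_i)/T}\right)\right].
\end{align}
Here $E=\sqrt{p^2+M^2}$, and $\tilde\mu_i$ is fixed by $\rho_i=-\partial\Omega_i/\partial\tilde\mu_i$. The free energy density is $f=\min_M\F$, normalized to zero in the cold vacuum. The minimum lies at $M>0$, because $\F(-M)>\F(M)$ for $M>0$ and $\partial_M\F<0$ at $M=0$. A first-order transition occurs when $f$ is not convex in the densities.

We work in the domain $0<\rho_u,\rho_d<\Lambda^3/\pi^2$, where $\tilde\mu_i>0$. In the derivations we set $\Lambda=1$ and use
\begin{equation}
\kappa=\frac{\pi^2}{12G_S},\qquad g=\frac{12G_V}{\pi^2},\qquad s=M^2,\qquad \theta=\ln\frac{E+p}{M},\qquad v=\frac pE .
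\end{equation}
A subscript $\Lambda$ means $p=1$. The occupation numbers are $n_i=[1+e^{(E-\tilde\mu_i)/T}]^{-1}$ and $\bar n_i=[1+e^{(E+\tilde\mu_i)/T}]^{-1}$. Their sum $N_i=n_i+\bar n_i$ lies in $[0,1]$. With $\av{\cdots}$ the average over the two flavors, the gap equation $\partial_s\F=0$ reads
\begin{equation}
\kappa\left(1-\frac mM\right)=\int_0^1dp\,\frac{p^2}{E}\av{1-N}.
\label{eq:gap}
\end{equation}

\subsection{Stability condition}

Consider the Hessian of $\F$ in $(s,\rho_u,\rho_d)$. Its density block is $\delta_{ij}/\chi_i+2G_V$ with $\chi_i=\partial\rho_i/\partial\tilde\mu_i>0$, so this block is positive definite. The full Hessian is therefore positive definite exactly when the Schur complement of this block is positive. The Schur complement is the curvature in $s$ at fixed $\mu_i$,
\begin{equation}
\partial_s^2\frac{(M-m)^2}{4G_S}+\sum_i\partial_s^2\Omega_i+\frac{\left(\sum_i\partial_s\partial_{\tilde\mu_i}\Omega_i\right)^2}{\chi_u+\chi_d+1/(2G_V)}\equiv\frac{3}{2\pi^2}R .
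\end{equation}
Let $w=-\partial n/\partial E$ and $\bar w=-\partial\bar n/\partial E$. At $T=0$, $w$ is a delta function and $\bar w=0$. Differentiation gives
\begin{align}
R&=\frac{\kappa m}{M^3}+\int_0^1dp\,\frac{p^2}{E^3}\av{1-N}-\int_M^{E_\Lambda}dE\,v\av{w+\bar w}+\frac{\mathcal K^2}{\mathcal X+1/g},\label{eq:R}\\
\mathcal K&=\int_M^{E_\Lambda}dE\,p\av{w-\bar w}>0,\qquad
\mathcal X=\int_M^{E_\Lambda}dE\,pE\av{w+\bar w}.
\end{align}

The last term of Eq.~(\ref{eq:R}) is the maximum over real $c$ of $2c\mathcal K-c^2(\mathcal X+1/g)$. Hence $R=\max_cR_c$, where $R_c$ is linear in the occupation numbers. We integrate by parts, using $dv+p^2dp/E^3=d\theta$, $dp=E\,d\theta$ and $d(pE)=(2p^2+M^2)\,d\theta$. The result is
\begin{equation}
R_c=L-\frac{c^2}{g}+\Sigma_c-\int_0^{\theta_\Lambda}d\theta\av{N\left[1+c^2(2p^2+M^2)\right]-2cE(n-\bar n)},
\label{eq:Rc}
\end{equation}
with
\begin{equation}
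L=\frac{\kappa m}{M^3}+\theta_\Lambda-v_\Lambda,\qquad
\Sigma_c=v_\Lambda\av{n_\Lambda(1-cE_\Lambda)^2+\bar n_\Lambda(1+cE_\Lambda)^2}\ge0 .
\end{equation}

\section{Quark matter in $\beta$-equilibrium}\label{sec:beta}

Leptons are added as massless free gases. For two flavors, charge neutrality at baryon density $\rho_B$ gives
\begin{equation}
\rho_u=\rho_B+\rho_e,\qquad\rho_d=2\rho_B-\rho_e .
\label{eq:neutral}
\end{equation}
With trapped neutrinos $\rho_\nu=Y_l\rho_B-\rho_e$, and we allow any $0\le Y_l\le1$. Without them $\mu_\nu=0$. In both cases, chemical equilibrium says that the total free energy is stationary in $\rho_e$:
\begin{equation}
\tilde\mu_u-\tilde\mu_d+\mu_e-\mu_\nu=0 .
\label{eq:beta}
\end{equation}

The two flavors have the same mass, so $\tilde\mu_u-\tilde\mu_d$ has the sign of $\rho_u-\rho_d$. The left side of Eq.~(\ref{eq:beta}) is thus negative for $\rho_e\le0$ and positive for $\rho_e\ge\rho_B$. For $T>0$ and $0<\rho_B<\Lambda^3/(2\pi^2)$, every equilibrium state therefore has $0<\rho_e<\rho_B$ and lies in the domain of Sec.~\ref{sec:model}. For $\Lambda=653\mev$ this covers $\rho_B<1.8\;\text{fm}^{-3}$.

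\section{Quark matter properties at finite temperature}\label{sec:main}

\subsection{The cold branch and the threshold}

Let $M_{\rm vac}$ be the vacuum mass. For each $M\in(m,M_{\rm vac})$ there is exactly one Fermi momentum $k\in(0,1)$ such that
\begin{equation}
I\equiv\kappa\left(1-\frac mM\right)=\int_k^1dp\,\frac{p^2}{E}
=\frac12\left[E_\Lambda-kE_F-M^2(\theta_\Lambda-\theta_F)\right].
\label{eq:cold}
\end{equation}
The subscript $F$ means $p=k$. These states of symmetric matter at $T=0$ form the \emph{cold branch}. On it we define
\begin{equation}
\gamma(M)=\frac{\theta_F-L}{v_F},\qquad
J\equiv(1-\gamma)v_F=\frac{\kappa m}{M^3}+\int_k^1dp\,\frac{p^2}{E^3}>0 .
\label{eq:gamma}
\end{equation}
Equation~(\ref{eq:Rc}) and its maximum over $c$ become
\begin{equation}
R_c^{\rm cold}=-\gamma v_F+2ck-c^2\left(kE_F+\frac1g\right),\qquad
R^{\rm cold}=-\gamma v_F+\frac{gk^2}{1+gkE_F}.
\label{eq:Rcold}
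\end{equation}
Thus $R^{\rm cold}>0$ exactly when $g>\gamma/[(1-\gamma)kE_F]$. This leads us to define
\begin{equation}
G_V^*=\frac{\pi^2}{12}\max_{m<M<M_{\rm vac}}\frac{\gamma}{(1-\gamma)\,kE_F},\qquad
\alpha_*=\frac{12G_V^*}{2G_S+11G_V^*}.
\label{eq:star}
\end{equation}
We set $G_V^*=0$ if $\gamma$ is nowhere positive. For $m\le\Lambda/100$, $\gamma$ is negative near both ends of the interval, so $G_V^*$ is finite.

\medskip\noindent\textbf{Theorem.} \emph{Let $0<m\le\Lambda/100$, and assume one of the following:}
\begin{itemize}
\item[(i)] \emph{$G_S\Lambda^2\le2.2$, with $T\ge0$ arbitrary;}
\item[(ii)] \emph{$G_S\Lambda^2\le2.45$ and $0\le T\le\Lambda/12$.}
\end{itemize}
\emph{If $\alpha>\alpha_*$, the gap equation has exactly one positive solution at every $0<\rho_u,\rho_d<\Lambda^3/\pi^2$. Both $M$ and $f$ are analytic in the densities, and the Hessian of $f$ is positive definite. In particular there is no coexistence region, spinodal or critical endpoint.}

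\emph{If $0\le\alpha<\alpha_*$, then $f$ is not convex along $\rho_u=\rho_d$ at $T=0$ and at all sufficiently small $T$. A first-order transition then exists.}
\medskip

Case (i) includes the two-flavor parameters of Refs.~\cite{Wang,YYX}, with $G_S\Lambda^2=2.10$, and those of Ref.~\cite{Hatsuda}, with $G_S\Lambda^2=2.19$. Case (ii) includes the $M_{\rm vac}=400\mev$ set of Ref.~\cite{BuballaRep}, with $G_S\Lambda^2=2.44$, up to $T=48\mev$.

The restrictions on $m$ and $G_S$ are needed for the following bound, which is proved in Appendix~\ref{app:A}.

\medskip\noindent\textbf{Lemma.} \emph{On the cold branch, $\gamma\le5/16$ in case (i) and $\gamma\le9/20$ in case (ii). Wherever $\gamma>0$, one has $E_F>\Lambda/e$.}

\subsection{Comparison with the cold state of equal mass}

Let $G_V>G_V^*$, and take any solution $M>0$ of Eq.~(\ref{eq:gap}) at any allowed temperature and densities. We show that $R>0$.

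Equation~(\ref{eq:gap}) implies $m<M<M_{\rm vac}$, so the cold branch contains a state with the same $M$. From now on $k$, $E_F$, $v_F$ and $\gamma$ refer to that state. Let $\Theta$ equal $1$ for $p<k$ and $0$ for $p>k$, and put
\begin{equation}
u=\frac pk,\qquad t=\frac{E}{E_F},\qquad y=\frac{E_F}{T},\qquad d\theta=v_F\frac{du}{t}.
\end{equation}
Then $t\le1$ for $u\le1$, and $1\le t\le u$ for $u\ge1$. Integrals over $\theta$ run from $0$ to $\theta_\Lambda$.

Both states satisfy the gap equation with the same mass, so
\begin{equation}
\int d\theta\,u^2\av{N-\Theta}=0 .
\label{eq:constraint}
\end{equation}
It follows that
\begin{equation}
\Delta\equiv\int d\theta\av{\Theta-N}=\av{\Delta_i},\qquad
\Delta_i\equiv\int d\theta\,(N_i-\Theta)(u^2-1)\ge0 .
\label{eq:Delta}
\end{equation}
The sign holds because both factors in $\Delta_i$ have the sign of $u-1$. Subtracting the cold version of Eq.~(\ref{eq:Rc}) and using Eq.~(\ref{eq:constraint}), we find
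\begin{equation}
R_c-R_c^{\rm cold}=(1+c^2M^2)\Delta+\Sigma_c+2cE_F\int d\theta\,t\av{N-\Theta-2\bar n}.
\label{eq:compare}
\end{equation}

The first two terms favor stability. The last can be negative, because smearing the Fermi surface weakens the stabilizing effect of the vector field. Since $\mathcal K>0$, the choice $c=0$ gives
\begin{equation}
R>R_0=-\gamma v_F+\Delta+v_\Lambda\av{N_\Lambda}.
\label{eq:c0}
\end{equation}
This proves $R>0$ if $\gamma\le0$. For $\gamma>0$ we treat low and high temperatures separately.

\subsection{Low temperature}

Put $\omega=1-2\gamma$, which lies in $(0,1)$ by the Lemma. We show that $R>0$ whenever
\begin{equation}
e^{y}\ge2\omega^{-3/2}-1 .
\label{eq:low}
\end{equation}
Choose $c=\gamma/E_F$. Because $G_V>G_V^*$,
\begin{equation}
R_c^{\rm cold}=\gamma(1-\gamma)v_F-\frac{\gamma^2}{gE_F^2}>0 .
\end{equation}
In Eq.~(\ref{eq:compare}), drop the nonnegative terms $c^2M^2\Delta$ and $\Sigma_c$, and add $\omega$ times Eq.~(\ref{eq:constraint}). This gives $R_c-R_c^{\rm cold}\ge\av{A_i}$, where
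\begin{equation}
A_i=\int d\theta\left[(N_i-\Theta)W-4\gamma t\,\bar n_i\right],\qquad
W=\omega(u^2-1)+2\gamma(t-1).
\end{equation}
The weight $W$ has the sign of $u-1$. At $T=0$ there are no antiquarks, so $A_i\ge0$ immediately.

For $T>0$ we omit the flavor index and let $q=2/(1+e^{\tilde\mu/T})$, the value of $2\bar n$ at $E=0$. Write
\begin{equation}
N-\Theta=\left[n-\bar n-(1-q)\Theta\right]+\left[2\bar n-q\Theta\right].
\end{equation}
For $\tilde\mu\ge0$,
\begin{equation}
0\le n-\bar n=\frac{\sinh(\tilde\mu/T)}{\cosh(E/T)+\cosh(\tilde\mu/T)}\le\tanh\frac{\tilde\mu}{2T}=1-q .
\end{equation}
The first bracket therefore also has the sign of $u-1$, and its product with $W$ is nonnegative. In the remainder we use $W=\omega u^2-1+2\gamma t$ and $\int d\theta\,t\,\Theta=v_F$ to obtain
\begin{equation}
\frac{A}{v_F}\ge\int_0^1\frac{du}{t}(q-2\bar n)(1-\omega u^2)-\int_1^{u_\Lambda}\frac{du}{t}\,2\bar n\,(1-\omega u^2)-2\gamma q .
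\end{equation}

For $\tilde\mu\ge0$, the function $\bar n$ is decreasing and convex on $E\ge0$. Hence $(q-2\bar n)/t\ge q-2\bar n_F$ in the first integral. The second integrand is positive only for $u<\omega^{-1/2}$, and there $\bar n/t\le\bar n_F$. Therefore
\begin{align}
\frac{A}{v_F}&\ge(q-2\bar n_F)\left(1-\frac\omega3\right)-2\bar n_F\left(\frac{2}{3\sqrt\omega}-1+\frac\omega3\right)-(1-\omega)q\nonumber\\
&=\frac{2\omega}{3}\left(q-2\bar n_F\,\omega^{-3/2}\right).
\end{align}
Finally,
\begin{equation}
\frac{q}{2\bar n_F}=\frac{1+e^{y}e^{\tilde\mu/T}}{1+e^{\tilde\mu/T}}\ge\frac{1+e^y}{2}.
\end{equation}
Condition~(\ref{eq:low}) thus gives $A_i\ge0$ for both flavors, and so $R\ge R_c>0$.

In case (ii), the Lemma gives $\omega\ge1/10$ and $y>12/e$. The right side of Eq.~(\ref{eq:low}) is below $63$ and the left side exceeds $82$, so this case is complete. In case (i), $\omega\ge3/8$ and the right side is below $7.71$. The condition then holds for all $y\ge y_0\equiv2.05$.

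\subsection{High temperature}

It remains to treat case (i) with $y<y_0$. Here thermal smearing alone stabilizes the state. For either flavor,
\begin{equation}
\frac{\Delta_i+v_\Lambda N_\Lambda}{v_F}\ge\int_0^1du\,\frac{1-N}{t}(1-u^2)+\int_1^{u_\Lambda}du\,N\,\frac{u^2-1}{t}+N_\Lambda .
\label{eq:high}
\end{equation}
For $t\le1$,
\begin{equation}
\frac{1-N}{t}=\frac{\sinh(yt)/t}{\cosh(yt)+\cosh(\tilde\mu/T)}\ge\frac{y}{\sinh y}(1-N_F).
\end{equation}
The first integral is thus at least $\frac23(y_0/\sinh y_0)(1-N_F)\ge0.35\,(1-N_F)$.

For $u=1+x\ge1$ we have $(u^2-1)/t\ge x+x/(1+x)$. We also have $N\ge N_Fe^{-y_0x}$, because $\partial_E\ln N\ge-1/T$ and $t\le u$. In particular,
\begin{equation}
N_\Lambda\ge N_F\int_{u_\Lambda-1}^\infty dx\,y_0\,e^{-y_0x}.
\end{equation}
Now $x+x/(1+x)$ is at least $1.4x$ for $x\le3/2$, and it exceeds $y_0$ for larger $x$. Wherever the cutoff lies, the last two terms of Eq.~(\ref{eq:high}) are therefore at least
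\begin{equation}
N_F\int_0^\infty dx\,e^{-y_0x}\min(1.4x,\,y_0)=N_F\,\frac{1.4}{y_0^2}\left(1-e^{-y_0^2/1.4}\right)\ge0.316\,N_F .
\end{equation}
Adding these bounds and averaging over flavors, Eq.~(\ref{eq:c0}) gives $R>(0.316-5/16)\,v_F>0$.

\subsection{Completion of the proof}

For $\alpha>\alpha_*$, we have shown that the Hessian of $\F$ is positive definite at every solution of the gap equation. At fixed densities, every stationary point in $s$ is then a strict local minimum. Two such minima would be separated by a maximum, so the solution is unique. The implicit function theorem makes it analytic. The Hessian of $f$ is a Schur complement of the Hessian of $\F$, so it is positive definite too.

For $\alpha<\alpha_*$, some state on the cold branch has $R^{\rm cold}<0$. In cold symmetric matter, $\partial_s^2\F=3J/(2\pi^2)>0$ for every $M>0$, with $J$ given by the last expression in Eq.~(\ref{eq:gamma}). This state is therefore the minimizer at its density, and the Hessian of $f$ has a negative eigenvalue there. The variation $\delta\rho_u=-\delta\rho_d$ decouples from $s$ and is stable, so the negative direction is $\delta\rho_u=\delta\rho_d$. Convexity thus fails at three points of the symmetric line. Since $f$ is continuous in $T$, it also fails at small $T>0$. This proves the Theorem.

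The result is unchanged if the cutoff is removed from the thermal integrals. One then sets $u_\Lambda=\infty$ and $\Sigma_c=0$ in the proof. The cold branch acquires states with $k\ge1$ and $M\le m$. For these, $J\ge\kappa(m/M)(M^{-2}-1)>1$, so $\gamma<0$.

\subsection{Value of the threshold and stellar matter}

For the parameters of Ref.~\cite{YYX}, namely $m=5\mev$, $\Lambda=653\mev$ and $G_S=4.93\times10^{-6}\mev^{-2}$, Appendix~\ref{app:B} proves
\begin{equation}
0.1247<G_V^*/G_S<0.1260,\qquad 0.443<\alpha_*<0.447 .
\label{eq:number}
\end{equation}
The Fierz-symmetric choice $\alpha=1/2$ therefore has no first-order transition at any temperature or composition. Reference~\cite{Wang} reports $\alpha_c=0.71$ for the same vacuum parameters. Its vector term is normalized differently, and we have not traced the discrepancy. The ratio $G_V^*/G_S$ does not depend on how $\alpha$ is defined.

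Now let $\alpha>\alpha_*$ and $T>0$, and impose the conditions of Sec.~\ref{sec:beta}. The lepton free energies are strictly convex and the constraints are linear. The total free energy thus has a positive definite Hessian in $(\rho_B,\rho_e)$. Equation~(\ref{eq:beta}) has exactly one solution, and the resulting $f_{\rm tot}(\rho_B)$ is analytic, with
\begin{equation}
P=\rho_Bf_{\rm tot}'-f_{\rm tot},\qquad\frac{\partial P}{\partial\rho_B}=\rho_Bf_{\rm tot}''>0 .
\label{eq:mono}
\end{equation}
This holds with or without trapped neutrinos.

Reference~\cite{YYX} reports a weak discontinuity in the two-flavor mass at $\alpha=0.5$, $Y_l=0.1$ and $T=40\mev$. By Eqs.~(\ref{eq:number}) and (\ref{eq:mono}), it cannot be a first-order transition of the model defined by Eq.~(\ref{eq:mf}).

The threshold is sharp for the set of all compositions. Along one particular locally neutral isotherm, the transition may disappear at a smaller $\alpha$.

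\section{Stellar matter and protoquark star properties}\label{sec:star}

\subsection{Strange and nonstrange matter: dependence on $\alpha$}

In the three-flavor model of Ref.~\cite{YYX}, the vector energy is $G_V(\rho_u+\rho_d+\rho_s)^2$ with $G_V/G_S=\alpha/[3(1-\alpha)]$. For either number of flavors, $G_V$ shifts all quark chemical potentials equally. It therefore drops out of the gap, neutrality and $\beta$-equilibrium equations at fixed $(\rho_B,T,Y_l)$. This independence of $G_V$ at fixed density is known~\cite{Carignano}. With the vacuum pressure included, it gives
\begin{equation}
f_{\rm tot}=f_0+9G_V\rho_B^2+B,\qquad P=P_0+9G_V\rho_B^2-B,
\label{eq:shift}
\end{equation}
where $f_0$ and $P_0$ refer to $\alpha=B=0$.

Following Ref.~\cite{YYX}, we require the surface density to be at least $\rho_0=0.16\;\text{fm}^{-3}$. On a branch where $P$ increases with density, this is equivalent to $B\ge B_{\min}$, with
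\begin{equation}
B_{\min}(\alpha,T,Y_l)=P_0(\rho_0,T,Y_l)+9G_V(\alpha)\rho_0^2 .
\label{eq:Bmin}
\end{equation}
Differences of $B_{\min}$ between two values of $\alpha$ are thus independent of $T$ and $Y_l$.

For two flavors, $B_{\min}(0.9)-B_{\min}(0.8)=2.39\times10^7\mev^4$. The value $B_{\min}^{1/4}=80\mev$ reported at $\alpha=0.8$~\cite{YYX} then implies $89.8\mev$ at $\alpha=0.9$, in agreement with the reported $90\mev$.

\subsection{Nonstrange matter: uniform bounds}

For two flavors the Theorem gives more. Let $\delta=G_V-G_V^*>0$, and let $f^*$ be the total free energy at $G_V=G_V^*$ and $B=0$. It is a limit of convex functions, so it is convex in $\rho_B$. It also satisfies $f^*(0)\le0$, so its pressure is nonnegative. Since $f_{\rm tot}=f^*+9\delta\rho_B^2+B$,
\begin{equation}
\frac{\partial P}{\partial\rho_B}\ge18\,\delta\rho_B,\qquad
P\ge9\,\delta\rho_B^2-B,\qquad
B_{\min}\ge9\,\delta\rho_0^2 .
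\label{eq:bounds}
\end{equation}
These bounds hold for every $T$ and $Y_l$ covered above. With Eq.~(\ref{eq:number}), they give $B_{\min}^{1/4}>70\mev$ at $\alpha=0.8$ and $B_{\min}^{1/4}>83\mev$ at $\alpha=0.9$.

The identity $P=\rho_B^2\,\partial(f_{\rm tot}/\rho_B)/\partial\rho_B$ shows only that $f_{\rm tot}/\rho_B$ is stationary at zero pressure. Equation~(\ref{eq:mono}) shows that there is at most one such density and that it is the global minimum. The consistency test applied case by case in Ref.~\cite{YYX} is therefore passed for all $\alpha>\alpha_*$.

Finally, consider the cold remnant. Buballa~\cite{Buballa96} pointed out that bound NJL matter requires a first-order transition. Convexity makes this quantitative. At $T=0$ and $G_V=G_V^*$, the quark energy density is convex along each ray in the $(\rho_u,\rho_d)$ plane. It starts from zero with slope $M_{\rm vac}$ per quark, so it is at least $3M_{\rm vac}\rho_B$. Leptons only add energy. For every composition and every $B\ge0$,
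\begin{equation}
\frac EA\ge3M_{\rm vac}+9\,\delta\rho_B+\frac B{\rho_B}\ge3M_{\rm vac}+6\sqrt{\delta B}.
\label{eq:EA}
\end{equation}

The parameters of Ref.~\cite{YYX} give $M_{\rm vac}>311\mev$, so $E/A>933\mev$ throughout the crossover regime. This exceeds the $930\mev$ of iron. More specifically, $E/A>985\mev$ for $\alpha=0.8$ and $B^{1/4}\ge80\mev$, and $E/A>1025\mev$ for $\alpha=0.9$ and $B^{1/4}\ge90\mev$.

Reference~\cite{YYX} does not require absolute stability of hot matter. Equation~(\ref{eq:EA}) shows that the matter in its nonstrange crossover stars is at best metastable at zero pressure once it has cooled. Within the range of the Theorem, an absolutely stable crossover EOS needs $M_{\rm vac}<310\mev$.

\section{Summary}\label{sec:sum}

We have found the exact exchange weight at which the two-flavor modified NJL model loses its first-order chiral transition. A comparison of states with equal constituent mass shows that, above the threshold of cold symmetric matter, neither temperature nor isospin asymmetry can restore the transition. The threshold is given by Eq.~(\ref{eq:star}), and it lies between $0.443$ and $0.447$ for the parameters of Ref.~\cite{YYX}. Above it the stellar EOS is single valued and monotonic, and it obeys the bounds~(\ref{eq:bounds}) and (\ref{eq:EA}).

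The corresponding theorem for three flavors remains open. That model has three constituent masses, and the single trial parameter $c$ would have to control fluctuations of all of them at once.

\appendix

\section{Proof of the Lemma}\label{app:A}

Let $\ell=11/16$ in case (i) and $\ell=11/20$ in case (ii). We must show $J\ge\ell v_F$. Put $\kappa_0=(1-e^{-2\ell})/2$. In case (i), $\kappa>0.3738>\kappa_0$. In case (ii), $\kappa>0.3357>\kappa_0$. In both cases $e^{-2\ell}>1/4$. We use $\kappa m/M^3=(\kappa-I)/M^2$.

Suppose first that $\theta_\Lambda-\theta_F<1/2$. Since $p\le e^{\theta-\theta_\Lambda}$,
\begin{equation}
I=\int_{\theta_F}^{\theta_\Lambda}d\theta\,p^2<\frac{1-e^{-1}}{2}<0.3161 .
\label{eq:smallI}
\end{equation}
Then $J\ge\kappa m/M^3=(\kappa-I)^3/(\kappa m)^2$. For $m\le1/100$, this exceeds $13$ in case (i) and $0.66$ in case (ii). Both values exceed the corresponding $\ell$.

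Now suppose that $\theta_\Lambda-\theta_F\ge1/2$, and define $U(p)=1-2\int_p^1dp'\,p'^2/E'$. Equation~(\ref{eq:cold}) and $E_\Lambda-1\le M^2/2$ give
\begin{equation}
U(k)=1-2I\ge kE_F=v_FE_F^2 .
\end{equation}
For $p\ge k$, the derivative of $U-v_FE^2$ with respect to $E$ is $2(p-v_FE)\ge0$. Hence $U\ge v_FE^2$ on $[k,1]$, and
\begin{equation}
J\ge\frac{\kappa-I}{M^2}+v_F\int_k^1dp\,\frac{p^2}{EU}=\frac{\kappa-I}{M^2}-\frac{v_F}{2}\ln(1-2I).
\label{eq:Jlog}
\end{equation}
If $I\ge\kappa_0$, this gives $J\ge\ell v_F$. Otherwise, the tangent to $-\frac12\ln(1-2I)$ at $I=\kappa_0$ gives
\begin{equation}
J\ge\ell v_F+(\kappa_0-I)\left(M^{-2}-v_Fe^{2\ell}\right).
\end{equation}
It remains to check that $v_FM^2\le e^{-2\ell}$.

This is clear for $M\le1/2$. For $M>1/2$ we have $I>0.98\kappa>0.32$. This forces $M<1$, because $\int_0^1p^2dp/\sqrt{1+p^2}<0.27$. If $v_F\le1/4$, the inequality is again clear. If $v_F>1/4$, then
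\begin{equation}
v_FM^2=(1-v_F^2)\,kE_F\le\tfrac{15}{16}(1-2I)\le\tfrac{15}{16}\left(e^{-2\ell}+0.015\right)<e^{-2\ell}.
\end{equation}

For the last statement of the Lemma, note that $J>\int_{E_F}^{E_\Lambda}v\,dE/E\ge v_F\ln(E_\Lambda/E_F)$. If $\gamma>0$, then $J<v_F$, and so $E_F>E_\Lambda/e>1/e$.

\section{Proof of Eq.~(\ref{eq:number})}\label{app:B}

The parameters give $\kappa=0.391242$ and $\kappa m=0.00299573$. At $M=0.31$, that is $s_0=0.0961$, Eq.~(\ref{eq:cold}) is solved by
\begin{equation}
k_0=0.404777,\quad E_0=0.509847,\quad\theta_F=1.081941,\quad L=1.032934 .
\end{equation}
Hence $\gamma=0.06173$ and $\gamma/[(1-\gamma)k_0E_0]=0.3188$. Since $G_V/G_S=\kappa g$, this proves the lower bounds. For the upper bounds we set $g=0.322$ and show that $R^{\rm cold}>0$ on the whole cold branch.

In this appendix, treat $s$ and the Fermi energy $E$ as independent variables, with $k=\sqrt{E^2-s}$. Define
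\begin{align}
\Phi(s,E)&=E_\Lambda-kE-s\ln\frac{1+E_\Lambda}{E+k}-2\kappa\left(1-\frac{m}{\sqrt s}\right),\\
r(s,E)&=\kappa m\,s^{-3/2}+\lambda(s)-\ln(E+k),\qquad\lambda(s)=\ln(1+E_\Lambda)-\frac1{E_\Lambda},\\
V(s,E)&=\frac{gk^2}{1+z},\qquad z=gkE .
\end{align}
The cold branch is $\Phi=0$, and on it $R^{\rm cold}=r+V$. Differentiation gives
\begin{equation}
\partial_E\Phi=-2k,\qquad\partial_s\Phi=-r,\qquad
\partial_E(r+V)=-\frac{1+g^2k^4}{k(1+z)^2}<0,\qquad\lambda''>-1 .
\end{equation}
In particular, $dE_F^2/ds=\gamma$ along the branch. Also, an upper bound on $E_F$ yields a lower bound on $R^{\rm cold}$. At the reference point, $z_0=0.066452$ and $r+V=4.6\times10^{-4}$.

\emph{The range $M\le0.2$.} For $M\le0.14$, $J\ge\kappa m/M^3>1$. For $0.14<M\le0.2$ we have $I>0.369$, which excludes Eq.~(\ref{eq:smallI}). Equation~(\ref{eq:Jlog}) then applies and gives $J>0.374+0.66\,v_F>v_F$. Thus $\gamma<0$ throughout this range.

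\emph{The range $0.04\le s\le s_0$.} Fix $E=E_0$. On this interval
\begin{equation}
\tfrac{15}{4}\kappa m\,s^{-7/2}>40.8,\qquad
-\partial_s^2\ln(E_0+k)\ge\frac{1}{4k^3(E_0+k)}>2,\qquad
\partial_s^2V\ge-\frac{3g^2E_0}{4k}>-0.1 .
\end{equation}
Both $\partial_s^2r$ and $\partial_s^2(r+V)$ therefore exceed $40$.

The convex function $r$ is negative at $s_0$. It can change sign on the interval only once, from positive to negative. Hence $\Phi(s,E_0)$ takes its maximum at an endpoint. The endpoint values are $\Phi(0.04,E_0)=-8.1\times10^{-4}$ and $\Phi(s_0,E_0)=0$. Thus $\Phi(s,E_0)\le0$, which means $E_F\le E_0$.

At $s_0$ one finds $\partial_s(r+V)=0.1575$. Therefore
\begin{equation}
R^{\rm cold}\ge(r+V)(s,E_0)\ge4.6\times10^{-4}-\frac{0.158^2}{80}>0 .
\end{equation}

\emph{The range $s\ge s_0$.} Suppose that $R^{\rm cold}$ first vanishes at some $s_1>s_0$. On $[s_0,s_1]$, Eq.~(\ref{eq:Rcold}) gives $\gamma\le z/(1+z)<1/2$. Then
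\begin{equation}
\frac{d(k^2E_F^2)}{ds}=\gamma(k^2+E_F^2)-E_F^2<0 .
\end{equation}
It follows that $z\le z_0$ and $\gamma\le b\equiv z_0/(1+z_0)=0.062312$. Hence $E_F\le\hat E$, where
\begin{equation}
\hat E^2=E_0^2+b(s-s_0),\qquad\hat k^2=\hat E^2-s=k_0^2-(1-b)(s-s_0).
\end{equation}
Since $b<1/2$, we also have $\hat k\hat E\le k_0E_0$. Therefore
\begin{equation}
R^{\rm cold}\ge h(s)\equiv\kappa m\,s^{-3/2}+\lambda(s)-\ln(\hat E+\hat k)+\frac{g\hat k^2}{1+z_0}.
\end{equation}

Using $\hat k<0.405$ and $\hat E<0.521$, we find
\begin{equation}
h''>-1+\frac{(1-b)^2}{4\hat k^3(\hat E+\hat k)}>0 .
\end{equation}
Moreover, $h(s_0)=4.6\times10^{-4}$ and
\begin{equation}
h'(s_0)=-1.5696+0.6690+1.1996-0.2831=0.0159>0 .
\end{equation}
So $h(s_1)>0$, which is a contradiction.

We conclude that $G_V^*/G_S<0.322\,\kappa<0.1260$, and hence $\alpha_*<0.447$.

\end{document}
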